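\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\CP{\mathbb{CP}}
\newcommand\DD{\mathbb D}
\newcommand\db{\bar\partial}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cI{\mathcal I}
\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}
\newcommand\jet{\mathbf j}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Finite order stability of projective CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact generic $(c{+}1)$-pseudoconcave $CR$ submanifold of a complex variety $X$, and $Z$ the zero set of a section of a positive vector bundle of rank $c$. We prove that small deformations of $M$ which preserve a certain finite jet of the $CR$ structure along $M\cap Z$ embed into $X$ itself. In weighted projective spaces we find the optimal order of contact when $Z$ is transversal to $M$. Examples show that $c$-pseudoconcavity is not enough and that no order of contact works for all $X$.
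\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A $CR$ manifold is projective if it is $CR$ embeddable in a complex projective space. Brinkschulte, Hill and Nacinovich \cite[Theorem 1.1]{BHN} proved that a compact generic $2$-pseudoconcave submanifold of a variety $X$ stays projective under small deformations that are trivial to infinite order along a positive divisor. The deformed manifolds embed into varieties $X_t$ depending on the parameter. We show that a finite order suffices, that the divisor can be replaced by a set of higher codimension, and that the variety need not move.

\begin{thm}\label{main}
Let $X$ be a reduced complex analytic variety of dimension $n+k$, and $Z$ the zero set of a holomorphic section $\sigma$ of a positive vector bundle $E$ of rank $c\geq1$. Let $M\subset X_{\rm reg}$ be a smooth compact generic $(c{+}1)$-pseudoconcave $CR$ submanifold of type $(n,k)$, $k\ge1$.

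There is an integer $\nu$ with the following property. Let $\{M_t\}$ be a smooth one-parameter family of $CR$ structures of type $(n,k)$ on $M$ such that
\begin{enumerate}
\item $M_0$ is the structure induced by $X$;
\item every $M_t$ agrees with $M_0$ to order $\nu$ on $M\cap Z$.
\end{enumerate}
Then for small $|t|$ there are generic $CR$ embeddings $f_t:M_t\to X_{\rm reg}$, which converge in $C^\infty$ to the inclusion as $t\to0$.
\end{thm}

Agreement to order $\nu$ means equality of the $(\nu-1)$-jets. The set $Z$ may be singular and may meet $M$ in any way. For $c=1$ we obtain the theorem of \cite{BHN} with a weaker hypothesis and with $X_t=X$. This also covers its refinements for projective spaces and Fano varieties \cite[Theorems 6.1, 6.2]{BHN}.

When $\sigma$ is transversal to $M$, a cohomological condition gives the order (Theorem \ref{trans}). For $c=1$, any $\nu\ge1$ with $H^1(M,T^{1,0}X\otimes E^{-\nu})=0$ will do. In a weighted projective space with largest weight $a$, for transversal equations of smallest degree $d$, it suffices that
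\[
\nu d>a
\]
(Theorem \ref{proj}). So in $\CP^N$ the $1$-jets always suffice, and for $d\geq2$ the structures need only coincide at the points of $M\cap Z$. Without transversality we make no claim that our $\nu$ is the least possible.

The examples of \S\ref{secex} show that these results are sharp in three respects.
\begin{itemize}
\item Whenever $\nu d\leq a$, there is such a transversal situation with nonprojective deformations that agree to order $\nu$.
\item No single $\nu$ works for all $X$, even for $M$ of type $(4,1)$ in a hypersurface $X\subset\CP^6$ and $Z$ a transversal hyperplane section.
\item If $M$ is only $c$-pseudoconcave, $c\ge2$, a deformation supported away from $Z$ can destroy projectivity. For the failure of the theorem for $1$-pseudoconcave $M$ and $c=1$, see \cite[\S4]{BHN}.
\end{itemize}

Let us place these statements among earlier results. Polyakov \cite{P} proved that all nearby structures on a compact regular $3$-pseudoconcave generic submanifold embed in the same complex manifold, provided $H^1(M,T^{1,0}X)=0$. Laurent-Thi\'ebaut \cite{LT} treated horizontal perturbations of $2$-pseudoconcave manifolds under this assumption (see also Remark \ref{rlt}). In our setting that group need not vanish. For $2$-pseudoconcave submanifolds of Euclidean space, Brinkschulte and Hill \cite{BH} showed that small compactly supported deformations remain embeddable. For pseudoconcave complex manifolds, deformations that are trivial to high order along a positive divisor were studied by Epstein and Henkin \cite{EH}; see also Marinescu \cite{Mar}.

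The proof in \cite{BHN} extends the line bundle of the divisor to $M_t$ and then deforms its sections. In higher codimension no such extension is available beforehand, so we solve the nonlinear equation for a map into $X$. A reduction in the manner of Kuranishi \cite{Ku} solves it up to an almost harmonic error. Distributions supported on $M\cap Z$ detect this error, and an estimate with weights $(r+|\sigma|)^m$, uniform in $r$, forces it to vanish.

\section{Preliminaries and notation}

\subsection{Pseudoconcavity and positivity}
Put $N=n+k$, $T=T^{1,0}X|_M$ and $K=M\cap Z$. Let $\mu$ be a real function vanishing on $M$. The restriction of its complex Hessian to $T^{1,0}_xM$ depends only on $\xi=d\mu(x)$, and is the Levi form $\cL_\xi$. We call $M$ \emph{$q$-pseudoconcave} if $\cL_\xi$ has at least $q$ eigenvalues of each sign whenever $\xi\neq0$. Then $n\geq2q$, and for every $\xi$, zero or not, $\cL_\xi\leq0$ on some $q$-dimensional subspace.

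We call $E$ \emph{positive} if some symmetric power $S^pE$ has a Griffiths positive metric near $M$. This includes positive line bundles, their direct sums, and ample vector bundles on projective varieties. We scale the metric of $E$ so that $|\sigma|\leq1$ on $M$. The section $\sigma$ is \emph{transversal to $M$} if $d\sigma(T^{1,0}_xM)=E_x$ for all $x\in K$. For $k=1$ this is transversality in the usual sense.

For a holomorphic bundle $G$ near $M$, let $\cA^i(G)$ be the space of smooth sections of $\Lambda^i(T^{0,1}M)^*\otimes G$. We write $\db$ for the tangential operator of $M_0$ and $H^i(M,G)$ for its cohomology. We fix metrics and connections $\nabla$, and denote Sobolev norms by $\|\cdot\|_s$ and $C^s$ norms by $|\cdot|_s$. The constants implied by $\lesssim$ never depend on the point of $M$, on $t$, or on the scale $r$ used below.

\subsection{Deformations}
Fix a complement of $T^{0,1}M$ in $\C TM$. Since $M$ is generic, it projects isomorphically onto $T$, and we identify the two. For small $t$,
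\[
T^{0,1}M_t=\{\bar L+\phi_t(\bar L)\mid \bar L\in T^{0,1}M\},\qquad \phi_t\in\cA^1(T),\quad\phi_0=0 .
\]
Through this graph, the tangential operator $\db_t$ of $M_t$ acts on the scalar forms of $M_0$, and $\db_t^2=0$.

A section \emph{vanishes to order $\nu$} on $K$ if all its derivatives of order less than $\nu$ vanish there. It is \emph{flat} on $K$ if this holds for all $\nu$. The structures \emph{agree to order $\nu$} on $K$ if $\phi_t$ vanishes to order $\nu$ on $K$.

\subsection{A \L ojasiewicz inequality}
Let $d_K=\min(1,\dist(\cdot,K))$. Although $M$ is only smooth, pseudoconcavity allows us to compare $d_K$ with $|\sigma|$.

\begin{lem}\label{loj}
If $M$ is $(c{+}1)$-pseudoconcave, there is an integer $\gamma$ such that $d_K^\gamma\lesssim|\sigma|\lesssim d_K$ on $M$.
\end{lem}

\begin{proof}
Only the first inequality needs proof, and only near a point of $K$. We work in a chart where $\sigma$ is a holomorphic map to $\C^c$.

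Let $M'$ be a closed generic $(c{+}1)$-pseudoconcave submanifold of a neighbourhood of a closed ball $\bar B$. We claim that the minimum of $|\sigma|$ on $M'\cap\bar B$ is attained on $\partial B$. Otherwise, for small $\epsilon>0$, the function $u=\epsilon|z|^2-|\sigma|^2$ has a local maximum on $M'$ at some $x\in B$. Choose a real function $\mu$ vanishing on $M'$ with $d\mu(x)=du(x)$. The complex Hessian of $u-\mu$ is then $\leq0$ on $T^{1,0}_xM'$. But the complex Hessian of $\mu$ is $\le0$ on a subspace of dimension $c+1$. This subspace contains a nonzero vector of $\ker d\sigma$, on which the complex Hessian of $u-\mu$ is positive. This proves the claim.

Let $p\in M\setminus K$ and let $B$ be the ball with centre $p$ and radius $R=\dist(p,K)/2$. Fix a smooth function $\chi$ with compact support in the unit ball and $\chi(0)=1$. Let $M'$ be the image of $M$ under $z\mapsto z+\chi((z-p)/R)\zeta$. If $|\zeta|\leq\epsilon_1R^2$, this map is $O(\epsilon_1)$-close to the identity in $C^2$. So $M'$ is generic and $(c{+}1)$-pseudoconcave, for a small $\epsilon_1$ independent of $p$. It contains $p+\zeta$ and coincides with $M$ near $\partial B$. By the claim, $\sigma(p+\zeta)\neq0$. Hence $\dist(p,Z)\geq\epsilon_1R^2$, and the \L ojasiewicz inequality for the real analytic function $|\sigma|^2$ \cite[Ch.~IV]{Mal} completes the proof.
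\end{proof}

In particular, every derivative of a flat section is $O(|\sigma|^m)$ for all $m$.

\section{$\db_M$-cohomology and the embedding equation}

\subsection{Subelliptic estimates}
On a compact $q$-pseudoconcave $CR$ manifold, smooth $(0,i)$-forms with $i<q$ satisfy
\begin{equation}\label{sub}
\|u\|_{s+1/2}\leq C_s\big(\|\db u\|_s+\|\db^*u\|_s+\|u\|_0\big),\qquad s\geq0;
\end{equation}
see \cite{HN}. The estimate is local, so it also holds with nested cut-off functions and for bundle-valued forms. It survives the addition of terms of order zero to $\db$, and its constants are locally uniform in smooth families of $CR$ structures (cf.\ \cite[Proposition 5.5]{BHN}). By \cite{KN}, such an estimate gives hypoellipticity of the Laplacian, a finite dimensional harmonic space, and the Hodge decomposition of smooth forms. We write $\cH^i\subset\cA^i(T)$ for the harmonic spaces of $M_0$.

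\subsection{The embedding equation}
Choose a smooth map $\Phi(x,v)$ from a neighbourhood of the zero section of $T$ to $X$, holomorphic in $v$, with $\Phi(x,0)=x$ and fibre derivative $\Phi'(x,0)=\mathrm{id}$. For instance, take the fibrewise inverse of
\[
y\mapsto{\sum}_j\chi_j(x)\,(dz^{(j)}_x)^{-1}\big(z^{(j)}(y)-z^{(j)}(x)\big),
\]
where the $z^{(j)}$ are holomorphic charts and $\{\chi_j\}$ is a partition of unity. For small $v\in\cA^0(T)$ put $f_v(x)=\Phi(x,v(x))$ and
\begin{equation}\label{defF}
\cF_t(v)=\Phi'(x,v)^{-1}\,\db_tf_v\in\cA^1(T).
\end{equation}
If $v$ is $C^1$-small and $\cF_t(v)=0$, then $f_v$ is a generic $CR$ embedding of $M_t$. In holomorphic coordinates $\Phi=z(x)+v+O(|v|^2)$. Therefore
\begin{equation}\label{expF}
\cF_t(v)=\db v+Q(v)+A(v)\phi_t .
\end{equation}
Here $Q(v)=O(|v|^2)$ is a smooth function of $(x,v(x))$, and the endomorphism $A(v)$ of $T$ is a smooth function of the $1$-jet of $v$.

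\begin{prop}\label{red}
Let $M$ be $2$-pseudoconcave and let $\Pi$ be a continuous projection of $\cA^0(T)$ onto $\cH^0$. For small $t$ there are $v_t\in\cA^0(T)$ such that, with $h_t=\cF_t(v_t)$:
\begin{enumerate}
\item $\Pi v_t=0$, and $v_t\to0$ in $C^\infty$ as $t\to0$;
\item every sequence $t\to0$ with $h_t\neq0$ has a subsequence along which $h_t/\|h_t\|_0$ converges in $C^\infty$ to an element of $\cH^1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D_t$ be the exterior covariant derivative along $T^{0,1}M_t$ for a Chern connection of $T^{1,0}X$. In a holomorphic frame, $D_t-\db_t$ has order zero and coefficients $O(t)$. Since $\Phi$ is holomorphic in $v$, the difference $B_t(v)=\cF_t(v)-D_tv$ contains no derivatives of $v$. It is a smooth function of $(t,x,v(x))$, and $B_0=Q$.

Let $\Pi_0$ be the orthogonal projection onto $\cH^0$. By \eqref{sub} and Rellich's theorem, $\|u\|_0\lesssim\|D_tu\|_0$ for $u\perp\cH^0$ and small $t$. So for each form $g$ there is a unique $u=\cG_tg\perp\cH^0$ minimizing $\|D_tu-g\|_0$. It satisfies
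\[
D_t^*(D_tu-g)=\lambda\in\cH^0,\qquad\|u\|_0+\|\lambda\|_0\lesssim\|g\|_0,
\]
and it is smooth when $g$ is. Pairing this equation with $u$ in the Sobolev product of order $s$ and commuting gives $\|D_tu\|_s\lesssim\|g\|_s+\|u\|_s$. With \eqref{sub} and interpolation we get
\begin{equation}\label{gain}
\|\cG_tg\|_{s+1/2}\lesssim\|g\|_s .
\end{equation}

Take $s>\dim M$ so large that $\Pi$ is bounded for $\|\cdot\|_s$, and consider
\[
v=-(1-\Pi)\,\cG_t\big(D_t\Pi_0v+B_t(v)\big).
\]
We have $D_t\Pi_0=O(t)$, and $B_0$ vanishes to second order at $v=0$. So for small $t$ the right hand side is a contraction of a small $\|\cdot\|_s$-ball, with a fixed point $v_t=O(t)$. Repeated use of \eqref{gain} shows that $v_t$ is smooth and tends to $0$ in every Sobolev norm. This proves (1).

Applying $1-\Pi_0$ to the equation gives $\cG_th_t=0$, that is, $D_t^*h_t\in\cH^0$. As $D_t\Pi_0=O(t)$, the identity $\|D_t^*h_t\|_0^2=(h_t,D_tD_t^*h_t)_0$ yields $\|D_t^*h_t\|_s=o(\|h_t\|_0)$ for all $s$. Moreover $\db_t(\Phi'(x,v_t)h_t)=0$ in coordinates, by \eqref{defF}, and $\Phi'(x,v_t)\to\mathrm{id}$ in $C^\infty$. Hence $\|D_th_t\|_s=o(\|h_t\|_s)$ for all $s$. By \eqref{sub}, the forms $h_t/\|h_t\|_0$ are bounded in every Sobolev norm, and their limit points are harmonic.
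\end{proof}

\section{Examples}\label{secex}

\subsection{Tubes}
Let $Y$ be a compact connected complex submanifold, of dimension $q\geq1$ and codimension $p\geq2$, in an $N$-dimensional complex manifold. Assume that its normal bundle has a Griffiths positive metric. Let $\mu\geq0$ be a smooth function near $Y$ whose Taylor expansion along $Y$ begins with this Hermitian form. For small $\epsilon>0$ put
\[
\Omega=\{\mu<\epsilon\},\qquad M=\partial\Omega .
\]
After dilating the normal coordinates by $\epsilon^{-1/2}$, the hypersurface $M$ converges locally in $C^2$ to the unit normal sphere bundle. So its Levi form has $p-1$ positive and $q$ negative eigenvalues. This construction is classical; see \cite{Gr} and \cite[Example 4.9]{NS}. A complex submanifold transversal to $Y$ is transversal to $M$ for small $\epsilon$. We need two facts.

\smallskip
(A) \emph{Any $N+1$ meromorphic functions on a connected neighbourhood of $Y$ are algebraically dependent.}

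This is Andreotti's theorem \cite{An}, since the tubes make such a neighbourhood pseudoconcave.

\smallskip
(B) \emph{Let $J_t$ be a smooth deformation of the complex structure near $\bar\Omega$, inducing $M_t$. If $t$ is small and $M_t$ is projective, there are $J_t$-meromorphic functions $u_1,\dots,u_N$ on $\Omega\setminus Y$ with $du_1\wedge\dots\wedge du_N\not\equiv0$. They extend across any open part of $Y$ which is $J_t$-complex.}

Indeed, by Lewy's theorem a projective embedding extends holomorphically to both sides of $M$. The extension has rank $N$ along $M$, which gives the $u_j$ near $M$. The $J_t$-complex Hessian of $\mu$ has at least two positive eigenvalues on $\bar\Omega$. So every level hypersurface has a positive Levi eigenvalue, and Levi's extension theorem continues the $u_j$ inwards across all of them. Finally, complex submanifolds of codimension at least two are removable for meromorphic functions.

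\subsection{Deforming the holonomy}
The first example applies the Ehresmann--Thurston idea of deforming a geometric structure through its holonomy. Let $[z:w]$ be the coordinates of the $N$-dimensional weighted projective space $\PP(1,\dots,1,a)$, with $w$ of weight $a\ge1$. The open set $X^\circ=\{z\neq0\}$ is the total space of $\cO(a)$ over $\CP^{N-1}$.

\begin{prop}\label{exA}
Let $q\geq2$, $N=3q$, $1\le c\leq q$ and $1\leq d_1\leq\dots\leq d_c$. There are a compact $q$-pseudoconcave real hypersurface $M\subset X^\circ$ and a section $\sigma$ of $\bigoplus\cO(d_i)$, transversal to $M$, with the following properties.
\begin{enumerate}
\item If $\nu d_1\leq a$, there is a deformation, agreeing with $M_0$ to order $\nu$ on $K$, such that $M_t$ is not projective for any small $t\neq0$.
\item If $c=q$, there is a deformation, constant near $K$, such that $M_t$ is not projective for any small $t\neq0$.
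\end{enumerate}
\end{prop}

\begin{proof}
Let $C$ be a smooth plane cubic. Embed $Y=C\times\CP^{q-1}$ in $\CP^{3q-1}=\{w=0\}$ by the Segre map. Its normal bundle in $X^\circ$ has rank $2q$ and is a quotient of $\cO(1)^{\oplus N}\oplus\cO(a)$. So the boundary $M$ of a small tube is $q$-pseudoconcave. Let the $\sigma_i$ be general forms of degree $d_i$ in $z$, so that $Z$ is transversal to $Y$.

On $C$ choose a closed, nonexact real $1$-form vanishing near a point $y_0$. If $c=q$, let it also vanish near the projection of the finite set $Y\cap Z$. Pull it back to $Y$, and then by a retraction to a form $\theta$ on a neighbourhood of $Y$. For $c=q$ and a small tube, $\theta$ vanishes near $\bar\Omega\cap Z$.

Let $P(z)\neq0$ be a form of degree $a$, divisible by $\sigma_1^\nu$ in case (1). For local primitives $\vartheta$ of $\theta$ and small real $t$, the maps
\[
[z:w]\mapsto[z:w+t\vartheta P(z)]
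\]
are local diffeomorphisms which differ by automorphisms of $X^\circ$. They define a complex structure $J_t$ near $\bar\Omega$. In affine coordinates its $(1,0)$-forms are spanned by the $dz_j$ and $dw+tP\theta$. So $M_t$ has the stated contact with $M_0$.

Suppose that $t\neq0$ is small and $M_t$ is projective, and take $u=(u_1,\dots,u_N)$ from (B). Let $\Lambda$ be a line in $\{y_0\}\times\CP^{q-1}$. Near $\Lambda$ we have $J_t=J_0$, so $u$ is meromorphic there, as is a branch of $\psi=w/P+t\vartheta$. The normal bundle $\cO(1)^{\oplus(N-2)}\oplus\cO(a)$ of $\Lambda$ is positive. By (A), $R(u,\psi)=0$ for a polynomial $R\neq0$.

Continue this identity along a loop in $\Omega\setminus Y$ on which $\theta$ has a period $\varpi\neq0$. We get $R(u,\psi+jt\varpi)=0$ for all integers $j$. So every coefficient of $R(u,\cdot)$ vanishes identically, contrary to the independence of the $u_j$.
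\end{proof}

\subsection{Contact of high order along a hyperplane}
In Proposition \ref{exA} a high order requires a large weight. The next example has a very ample $E$ and fixed dimensions.

\begin{prop}\label{exB}
For every $\nu\geq1$ there are an algebraic hypersurface $X\subset\CP^6$, a compact $2$-pseudoconcave real hypersurface $M\subset X_{\rm reg}$ transversal to $\{z_0=0\}$, and a deformation agreeing with $M_0$ to order $\nu$ on $M\cap\{z_0=0\}$, such that $M_t$ is not projective for any small $t\neq0$.
\end{prop}

\begin{proof}
Let $f$ and $g$ be general triples of forms in $z_0,\dots,z_5$, of degrees $\nu+2$ and $\nu+1$. Put
\[
B=\{f\cdot g=0,\ g\neq0\}\subset\CP^5,\qquad Y=\{f=0\}.
\]
Then $Y$ is a smooth connected surface in $B$, transversal to $\{z_0=0\}$. The fourfold $B$ is smooth along $Y$ because $\sum g_i\,df_i\ne0$ there, and smooth elsewhere by Bertini's theorem. Let $X\subset\CP^6$ be the cone $\{f\cdot g=0\}$, with extra coordinate $w$. It contains the total space $X^\circ$ of $\cO(1)|_B$.

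Using the cross product of $\C^3$, set
\[
A=\{(z,\beta)\mid z\in B,\ \beta\in\cO(1)_z^{\oplus3},\ g\times\beta=f\},\qquad A'=A\times_BX^\circ .
\]
Then $A\to B$ is a bundle of affine lines. Two points of a fibre differ by $\tau g$, with $\tau\in\cO(-\nu)$. The zero scheme of the section $(\beta,w)$ of $\cO(1)^{\oplus4}$ on the sixfold $A'$ is a copy of $Y$. Thus $Y$ has normal bundle $\cO(1)^{\oplus4}$ in $A'$. Its normal bundle in $X^\circ$ is a quotient of rank $3$, so the boundary $M$ of a tube around $Y$ in $X^\circ$ has signature $(2,2)$.

Fix a smooth section $\beta_0$ of $A$ and write $\beta=\beta_0+\tau g$. If $\beta_0+\tau_jg$ are local holomorphic sections of $A$, the differences $\tau_i-\tau_j$ are holomorphic. Hence the maps
\[
(z,w)\mapsto\big(z,\exp(-tz_0^\nu\tau_j)\,w\big)
\]
are the charts of a complex structure $J_t$ on $X^\circ$. Its $(1,0)$-forms are spanned by those of $B$ and by $dw-tz_0^\nu w\,\db_B\tau_j$. So $J_t$ agrees with $J_0$ to order $\nu$ on $\{z_0=0\}$, and $Y$ remains complex. Since $\tau-\tau_j$ is holomorphic on $A$, the map
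\[
p_t:A'\to(X^\circ,J_t),\qquad p_t(z,\beta,w)=\big(z,\exp(tz_0^\nu\tau)\,w\big)
\]
is a holomorphic submersion.

Let $t\neq0$ and let $u$ be $J_t$-meromorphic near $Y$. By (A), applied to $Y\subset A'$, the function $u\circ p_t$ is algebraic over the field of rational functions of $A'$. On a general fibre of $A'\to B$ near $Y$, it is therefore an algebraic function of the affine coordinates $(\tau,w)$. It is constant on the curves $e^{\lambda\tau}w=\mathrm{const}\ne0$, where $\lambda=tz_0^\nu\neq0$. These curves are Zariski dense, so it is constant on the fibre. Thus $u$ depends only on $z$. There cannot be five independent such functions, and (B) shows that $M_t$ is not projective.
\end{proof}

\begin{rmk}\label{rlt}
The arXiv version of \cite{LT} also states stability under horizontal perturbations for $X=\CP^N$ with no cohomological assumption. By Gray's theorem, the deformations in Proposition \ref{exA} are equivalent to horizontal ones. The case $a=1$ thus shows that this statement needs a further hypothesis. We do not use it.
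\end{rmk}

\section{Vanishing results}

In this section $M$ is $(c{+}1)$-pseudoconcave. The bundle $E$ is positive, except in \S\ref{sectr}.

\subsection{Negative bundles}
We deduce vanishing from finiteness by the method of Grauert; compare \cite{AG} and \cite[Theorem 5.1]{BHN}.

\begin{prop}\label{van}
For every holomorphic bundle $G$ near $M$ and all large $\ell$, we have $H^i(M,G\otimes S^\ell E^*)=0$ for $i\leq c$.
\end{prop}

\begin{proof}
Since $S^{p\ell+j}E^*$ is a direct summand of $S^\ell(S^pE)^*\otimes S^jE^*$, we may assume that $E$ is Griffiths positive. It suffices to prove the statement for $V=E^{\oplus(c+2)}$ in place of $E$.

Let $\Sigma$ be the unit sphere bundle of $V|_M$, a generic submanifold of $V$. The Chern connection, with curvature $\Theta$, splits $T_v^{1,0}\Sigma$ as $T^{1,0}M\oplus v^\perp$. The Levi forms of $\Sigma$ are
\[
(L,\zeta)\mapsto\cL_\xi(L)+\tau\big(|\zeta|^2-\langle\Theta(L,\bar L)v,v\rangle\big),\qquad(\xi,\tau)\neq0 .
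\]
For $\tau>0$ this form is positive on $v^\perp$, and negative on any subspace of $T^{1,0}M$ where $\cL_\xi\leq0$. The case $\tau<0$ is symmetric, and for $\tau=0$ we use the hypothesis on $M$. So $\Sigma$ is $(c{+}1)$-pseudoconcave, and $H^i(\Sigma,G)$ is finite dimensional for $i\leq c$.

Let $\pi:\PP(V)\to X$ be the bundle of lines. The part of weight $\ell$ of the tangential complex of $\Sigma$, under the circle action, computes $H^i(\PP(V)|_M,G(\ell))$. These groups therefore vanish for large $\ell$.

It remains to see that $H^i(M,G\otimes S^\ell V^*)$ injects into them. By relative Serre duality, the only nonzero direct image of $K_\pi(-\ell)\otimes\pi^*S^\ell V^*$ is the top one, which equals $\mathrm{End}(S^\ell V^*)$. The identity is thus represented by a closed Dolbeault form over a neighbourhood of $M$. Multiplying by this form and integrating over the fibres gives a left inverse to the pullback of tangential complexes.
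\end{proof}

\subsection{Powers of the ideal of $Z$}
For $\ell\geq1$ let $R_j$ be the kernel of the Koszul map
\[
\Lambda^jE^*\otimes S^\ell E^*\to\Lambda^{j-1}E^*\otimes S^{\ell+1}E^*.
\]
It is a direct summand of its source. Contraction with $\sigma$ in the exterior factor and evaluation at $\sigma$ give a complex
\begin{equation}\label{res}
0\to R_{c-1}\xrightarrow{\ \delta\ }\cdots\xrightarrow{\ \delta\ }R_0=S^\ell E^*\xrightarrow{\ \ev\ }\cO .
\end{equation}
Locally this is the pullback by $\sigma$ of the minimal free resolution of $(\zeta_1,\dots,\zeta_c)^\ell\subset\C[\zeta]$; see \cite{BE}. In particular, off $Z$ it is exact and $\ev$ is onto.

We give $R_j$ degree $-j$ and use the sign rule, so that $\delta$ and $\db$ anticommute. Put
\[
\cC^p_\ell={\bigoplus}_{j=0}^{c-1}\cA^{p+j}(R_j\otimes T),\qquad\DD=\db+\delta .
\]
Applying $\ev$ to the component $j=0$ gives a chain map $\ev:\cC_\ell^\bullet\to\cA^\bullet(T)$. Filtering by $j$, we see that
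\begin{equation}\label{filt}
H^p(\cC_\ell)=0\quad\text{if}\quad H^{p+j}(M,T\otimes\Lambda^jE^*\otimes S^\ell E^*)=0\ \text{ for }0\leq j<c .
\end{equation}
Positivity of $E$ has not been used in this construction. By Proposition \ref{van} there is $\ell_0\geq1$ such that $H^0(\cC_\ell)=H^1(\cC_\ell)=0$ for all $\ell\geq\ell_0$.

\begin{lem}\label{hodge}
Let $\ell\geq\ell_0$.
\begin{enumerate}
\item For $p=0,1$, every $W\in\cC^p_\ell$ can be written as $\DD U+W'$, with $U,W'$ smooth and $\|W'\|_s\lesssim\|\DD W\|_s$ for all $s\geq0$.
\item If $s>\dim M$ is an integer and $W$ has degree $0$ and class $C^{s+1}$, then $|\ev W|\lesssim|\sigma|^\ell\,\|\DD W\|_s$ on $M$.
\end{enumerate}
\end{lem}

\begin{proof}
The components of $W$ have form degree at most $c$, and $\delta$ has order zero. So $\DD$ satisfies \eqref{sub} in degrees $0$ and $1$. Its harmonic spaces in these degrees vanish, so the term $\|u\|_0$ may be dropped. For (1), take for $W'$ the coexact part of $W$. Since $\ev\DD=0$ on $\cC_\ell^{-1}$, (2) follows from (1), the Sobolev embedding theorem and approximation by smooth sections.
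\end{proof}

Off $K$ the chain map $\ev$ has an explicit right inverse, familiar from residue theory \cite{AW}. On $M\setminus K$ solve successively
\[
\ev\omega_0=1,\qquad\delta\omega_{j+1}=-\db\omega_j ,
\]
taking at each point the solution of least norm. Then $\omega_j$ is an $R_j$-valued $(0,j)$-form, and $\omega^{(\ell)}=\sum\omega_j$ satisfies
\begin{equation}\label{om}
\ev(\omega^{(\ell)}\wedge g)=g,\qquad\DD(\omega^{(\ell)}\wedge g)=\omega^{(\ell)}\wedge\db g .
\end{equation}
The least norm inverses of $\ev$ and $\delta$ are smooth functions of $\sigma\in E\setminus0$, homogeneous of degrees $-\ell$ and $-1$. By induction $|\nabla^i\omega_j|\lesssim|\sigma|^{-\ell-2j-i}$, so
\begin{equation}\label{omest}
|\nabla^i\omega^{(\ell)}|\lesssim|\sigma|^{-\ell-2c-i}.
\end{equation}
By Lemma \ref{loj}, $\omega^{(\ell)}\wedge g$ extends smoothly by zero when $g$ is flat on $K$.

\subsection{Estimates near $M\cap Z$}
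We first show that $\cH^0$ and $\cH^1$ are detected on $K$.

\begin{lem}\label{detect}
\begin{enumerate}
\item There is a projection $\Pi$ of $\cA^0(T)$ onto $\cH^0$ which depends only on finite jets at finitely many points of $K$.
\item There are finitely many continuous linear functionals $\lambda_j$ on $\cA^1(T)$ which vanish on exact forms and on forms flat on $K$, and which separate the points of $\cH^1$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\omega=\omega^{(\ell_0)}$. If $v\in\cH^0$ is flat on $K$, Lemma \ref{hodge}(2) applied to $\omega v$ gives $v=0$. As $\cH^0$ is finite dimensional, (1) follows.

For (2), by the Hahn--Banach theorem it suffices to prove that $h\in\cH^1$ is zero if
\[
h=\db v_j+g_j+e_j,\qquad g_j\text{ flat on }K,\quad e_j\to0\text{ in }C^\infty .
\]
The forms $\db g_j=-\db e_j$ are flat and tend to $0$ in $C^\infty$. By Taylor's formula, Lemma \ref{loj} and \eqref{omest}, $\omega\wedge\db g_j\to0$ uniformly. Lemma \ref{hodge}(1) gives $\omega\wedge g_j=\DD U_j+W_j$ with $\|W_j\|_0\to0$. Applying $\ev$, we find that $h$ is an $L^2$ limit of exact forms. Being harmonic, it is zero.
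\end{proof}

Fix this $\Pi$, and an integer $s$ larger than $\dim M$ plus the order of the jets in $\Pi$. By \eqref{sub},
\begin{equation}\label{poinc}
|v|_0\lesssim\|v\|_s\lesssim\|\db v\|_s\qquad\text{if }\Pi v=0 .
\end{equation}
For $0<r\leq1$ put
\[
\rho_r=r+|\sigma|,\qquad\chi_r=\chi(|\sigma|^2/r^2),
\]
where $\chi$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$. Then $|\nabla^i\chi_r|\lesssim r^{-i}$.

The next estimate is the main step. Its loss $\kappa$ does not depend on $m$.

\begin{prop}\label{weight}
There is an integer $\kappa>0$ such that, for each integer $m\geq\kappa$, the following holds with a constant $C_m$. If $0<r\leq1$, $v\in\cA^0(T)$, $\Pi v=0$ and
\[
|\nabla^i\db v|\leq\rho_r^m\quad\text{on }M\text{ for }i\leq2s,
\]
then $|v|\leq C_m\,\rho_r^{m-\kappa}$ on $M$.
\end{prop}

\begin{proof}
Put
\[
e=2c+s+2,\quad\ell_1=\ell_0+e,\quad\ell_2=m-2c-2s-1,\quad\kappa=\ell_1+2c+2s+1 ,
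\]
so that $\ell_2-\ell_1=m-\kappa\geq0$. Let $g=(1-\chi_r)\db v$. The form $\db g=-\db\chi_r\wedge\db v$ is supported in $\{r\leq|\sigma|\leq2r\}$, and
\[
|\nabla^ig|\lesssim|\sigma|^{m-i},\qquad|\nabla^i\db g|\lesssim r^{m-1-i}\qquad(i\leq2s).
\]
For $\ell_1\leq\ell\leq\ell_2$, \eqref{omest} therefore gives
\[
|\omega^{(\ell)}\wedge g|_s\lesssim1,\qquad|\omega^{(\ell)}\wedge\db g|_{2s}\lesssim r^{\ell_2-\ell}.
\]
By Lemma \ref{hodge}(1) and the Sobolev embedding theorem, $\omega^{(\ell)}\wedge g=\DD U_\ell+W_\ell$ with $|W_\ell|_s\lesssim r^{\ell_2-\ell}$. Set $u_\ell=\ev U_\ell$ and $w_\ell=\ev W_\ell$. Then
\begin{equation}\label{split}
g=\db u_\ell+w_\ell,\qquad|\nabla^iw_\ell|\lesssim r^{\ell_2-\ell}|\sigma|^{\ell-i}\quad(i\leq s).
\end{equation}
Since $\|\DD U_{\ell_2}\|_s\lesssim1$, Lemma \ref{hodge}(2) gives $|u_{\ell_2}|\lesssim|\sigma|^{\ell_2}$.

We now compare consecutive solutions. Let $\ell_1\leq\ell<\ell_2$ and $y=u_{\ell+1}-u_\ell$. We have $\nabla^iy=O(|\sigma|^{\ell-i})$ for $i\leq s+1$, with constants that play no role. By \eqref{omest} and the choice of $e$, the section $\omega^{(\ell-e)}y$ extends by zero to a section of class $C^{s+1}$. As $\db y=w_\ell-w_{\ell+1}$, formulas \eqref{om}, \eqref{omest} and \eqref{split} give
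\[
|\DD(\omega^{(\ell-e)}y)|_s\lesssim r^{\ell_2-\ell-1}.
\]
Lemma \ref{hodge}(2), for the exponent $\ell-e\geq\ell_0$, yields
\[
|y|\lesssim r^{\ell_2-\ell-1}|\sigma|^{\ell-e}\leq\rho_r^{\ell_2-e-1}\lesssim\rho_r^{m-\kappa}.
\]
Summing over $\ell$, we obtain $|u_{\ell_1}|\lesssim\rho_r^{m-\kappa}$.

Finally, $u_{\ell_1}$ vanishes to order $\ell_1>s$ on $K$, so $\Pi(v-u_{\ell_1})=0$. The form $\db(v-u_{\ell_1})=\chi_r\db v+w_{\ell_1}$ has $C^s$ norm $\lesssim r^{m-s}+r^{m-\kappa}$. By \eqref{poinc}, $|v-u_{\ell_1}|\lesssim r^{m-\kappa}$.
\end{proof}

\subsection{Transversal sections}\label{sectr}
Assume that $\sigma$ is transversal to $M$; the bundle $E$ is now arbitrary. Then $Z$ is smooth near $K$, and $K$ is a generic submanifold of $Z$. Its Levi forms are restrictions of those of $M$ to subspaces of codimension $c$, so $K$ is $1$-pseudoconcave.

Fix $\ell\geq1$. Let $\jet u$ be the restriction to $K$ of the full $(\ell-1)$-jet of $u$ on $M$. It is a section of a smooth vector bundle on $K$. We write $u\in\cI^\ell$ if $u$ is locally a combination, with smooth coefficients, of monomials of degree $\ell$ in the components of $\sigma$.

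Near a point of $K$ choose holomorphic coordinates in which $\sigma=(z_1,\dots,z_c)$ and $dz_1,\dots,dz_n$ are independent on $T^{1,0}M$. Then $dz_1,\dots,dz_N,d\bar z_1,\dots,d\bar z_n$ is a coframe on $M$. The dual vector fields $P_1,\dots,P_N,\bar L_1,\dots,\bar L_n$ commute, and $\db=\sum d\bar z_i\wedge\bar L_i$. Those with index greater than $c$ span $\C TK$ along $K$. Acting on the coefficients of a form $u$, put
\[
u_{\alpha\beta}=P^\alpha\bar L^\beta u|_K\quad(\alpha,\beta\in\mathbb N^c),\qquad
\hat u=\sum\frac{u_{\alpha\beta}}{\alpha!\,\beta!}\,\zeta^\alpha\bar\zeta^\beta .
\]
On these formal series $\db$ acts as $\db_\zeta+\db_K$, where $d\bar\zeta_i=d\bar z_i$. The jet $\jet u$ and the $u_{\alpha\beta}$ with $|\alpha|+|\beta|<\ell$ determine each other through differential operators on $K$. By Borel's theorem $\hat u$ can be prescribed arbitrarily. Since flat forms lie in $\cI^\ell$, it follows that $u\in\cI^\ell$ if and only if $u_{\alpha\beta}=0$ whenever $|\alpha|<\ell$.

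\begin{lem}\label{solve}
Assume that $H^1(\cC_\ell)=0$. If $g\in\cA^1(T)$, $\db g=0$ and $\jet g=0$, then $g=\db u$ for some $u\in\cA^0(T)$ with $\jet u=0$.
\end{lem}

\begin{proof}
Locally write $g=\sum g_i\,d\bar z_i$ and choose $u$ with
\[
\hat u=\sum_{i\leq c}\bar\zeta_i\int_0^1\hat g_i(\zeta,\tau\bar\zeta)\,d\tau .
\]
By the homotopy formula for the Euler field in $\bar\zeta$, the series of $g-\db u$ is $\sum_{i>c}\hat g_i(\zeta,0)\,d\bar z_i$. Hence
\begin{equation}\label{loc}
\jet u=0,\qquad g-\db u\in\cI^\ell .
\end{equation}
Let $y$ be the difference of two local solutions of \eqref{loc}, and let $|\alpha|<\ell$. Then $y_{\alpha0}=0$ because $\jet y=0$, and $y_{\alpha\beta}=0$ for $\beta\neq0$ because $\db y\in\cI^\ell$. So $y\in\cI^\ell$. A partition of unity therefore gives a global solution $u$ of \eqref{loc}.

The real and imaginary parts of $z_1,\dots,z_c$ are part of a coordinate system on $M$. Smooth germs are flat, in the algebraic sense, over real analytic germs \cite[Ch.~VI]{Mal}, hence over $\C[z_1,\dots,z_c]$. So \eqref{res} is exact on smooth sections, and the image of $\ev$ is $\cI^\ell$. We can thus lift the closed form $g-\db u$, one component at a time, to a $\DD$-closed $W\in\cC^1_\ell$. Writing $W=\DD U$, we get $g=\db(u+\ev U)$, and $\jet(\ev U)=0$.
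\end{proof}

\begin{lem}\label{cpt}
Let $v_j\in\cA^0(T)$, with $\jet v_j$ bounded in $C^0(K)$ and $\jet\db v_j$ bounded in $C^\infty(K)$. Then there is $v\in\cA^0(T)$ such that, along a subsequence, $\jet v_j\to\jet v$ and $\jet\db v_j\to\jet\db v$ in $C^\infty(K)$.
\end{lem}

\begin{proof}
Both jets are determined by the coefficients $(v_j)_{\alpha\beta}$ with $|\alpha|<\ell$ and $|\alpha|+|\beta|\leq\ell$. Those with $\beta\neq0$ are coefficients of $\jet\db v_j$, and so are the components of $\db_K(v_j)_{\alpha0}$. The $(v_j)_{\alpha0}$ are locally bounded. By the local form of \eqref{sub} for functions on $K$, all these coefficients are locally bounded in $C^\infty$.

By Leibniz's rule the same holds for $\chi v_j$, when $\chi$ is a cut-off function supported in the chart. Along a subsequence, these coefficients of $\chi v_j$ converge to those of a smooth section supported in the chart. Now sum over a partition of unity.
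\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The general case}
Take $\Pi$ and $\lambda_j$ from Lemma \ref{detect}, $s$ and $\kappa$ as in Proposition \ref{weight}, and $\gamma$ from Lemma \ref{loj}. Choose an integer $b\geq2s$ such that the $\lambda_j$ are bounded for the $C^b$ norm. Put
\[
m=\kappa+b+1,\qquad\nu=2m\gamma+b .
\]
These numbers do not depend on the deformation. If $\phi_t$ vanishes to order $\nu$ on $K$, then
\begin{equation}\label{phi}
|\nabla^i\phi_t|\lesssim d_K^{\nu-b}\lesssim|\sigma|^{2m}\qquad(i\leq b).
\end{equation}

Let $v_t$ and $h_t$ be given by Proposition \ref{red}. It suffices to prove that $h_t=0$ for small $t$, since we can then take $f_t=f_{v_t}$. As the $\lambda_j$ separate $\cH^1$, part (2) of that proposition shows that, for small $t$,
\begin{equation}\label{hl}
|h_t|_b\lesssim{\sum}_j|\lambda_j(h_t)| .
\end{equation}

Let $r_t$ be the least $r\geq0$ such that $|v_t|\leq(r+|\sigma|)^m$ on $M$. It tends to $0$ with $t$. Take any $r\in(0,1]$ with $r\geq r_t$. The function $\rho_r$ is Lipschitz, uniformly in $r$, and $|v_t|_m\lesssim1$. Interpolation on a ball with centre $x$ and radius comparable to $\rho_r(x)$ gives
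\[
|\nabla^iv_t|\lesssim\rho_r^{m-i}\qquad(i\leq m).
\]
By \eqref{expF} and \eqref{phi}, the form
\[
g_t=h_t-\db v_t=Q(v_t)+A(v_t)\phi_t
\]
then satisfies $|\nabla^ig_t|\lesssim\rho_r^{2m-i}$ for $i\leq b$. The $\lambda_j$ vanish on exact forms and on forms that are zero near $K$. So $\lambda_j(h_t)=\lambda_j(\chi_rg_t)$, and \eqref{hl} yields
\begin{equation}\label{hr}
|h_t|_b\lesssim|\chi_rg_t|_b\lesssim r^{2m-b}.
\end{equation}

Suppose that $r_t>0$, and take $r=r_t$. The last two estimates give $|\nabla^i\db v_t|\lesssim\rho_r^{2m-b}$ for $i\leq b$. By Proposition \ref{weight},
\[
|v_t|\lesssim\rho_r^{2m-b-\kappa}=\rho_r^{m+1}.
\]
By the minimality of $r_t$, there is a point $x$ with $|v_t(x)|=\rho_r(x)^m$. At this point $1\lesssim\rho_r(x)=|v_t(x)|^{1/m}$, which is impossible for small $t$.

Hence $r_t=0$ for small $t$. Letting $r\to0$ in \eqref{hr}, we obtain $h_t=0$. \qed

\subsection{The order of contact for transversal sections}

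\begin{thm}\label{trans}
Let $M\subset X_{\rm reg}$ be compact, generic and $(c{+}1)$-pseudoconcave. Let $\sigma$ be a holomorphic section, transversal to $M$, of a holomorphic vector bundle $E$ of rank $c$. Suppose that $\ell\geq1$ and
\[
H^{j+1}(M,T\otimes\Lambda^jE^*\otimes S^\ell E^*)=0\qquad\text{for }0\leq j<c .
\]
Then the conclusion of Theorem \ref{main} holds with $\nu=\ell$.
\end{thm}

\begin{proof}
By \eqref{filt}, $H^1(\cC_\ell)=0$. Let $\Pi v$ be the unique $v_0\in\cH^0$ such that $\jet(v-v_0)\perp\jet\cH^0$ in $L^2(K)$ and $v-v_0\perp\cH^0\cap\ker\jet$ in $L^2(M)$. Take $v_t$ and $h_t$ from Proposition \ref{red}, and put
\[
\eta_t=|\jet v_t|_0+\|h_t\|_0 .
\]
We claim that $\eta_t=0$ for small $t$. Suppose instead that $\eta_t>0$ along a sequence $t\to0$. After passing to a subsequence, $h_t/\eta_t\to h\in\cH^1$ in $C^\infty$.

Since $\jet\phi_t=0$, formula \eqref{expF} gives $\jet\db v_t=\jet h_t-\jet Q(v_t)$. Now $\jet Q(v)$ is a smooth pointwise function of $\jet v$, vanishing to second order at $0$. By interpolation on $K$,
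\[
|\jet Q(v_t)|_i\lesssim|\jet v_t|_0\,|\jet v_t|_i=o(\eta_t)\qquad\text{for every }i .
\]
So Lemma \ref{cpt} applies to $v_t/\eta_t$. It gives $v\in\cA^0(T)$ with
\[
\jet(\db v-h)=0,\qquad\jet v\perp\jet\cH^0,\qquad|\jet v|_0+\|h\|_0=1 .
\]
By Lemma \ref{solve}, $\db v-h=\db u$ with $\jet u=0$. Thus $h$ is exact and harmonic, so $h=0$ and $v-u\in\cH^0$. Then $\jet v\in\jet\cH^0$, so $\jet v=0$. This contradicts the normalization.
\end{proof}

\subsection{Generic $CR$ submanifolds of weighted projective spaces}
Let $X^\circ\subset\PP(a_0,\dots,a_N)$ be the quotient of the open subset of $\C^{N+1}$ on which $\C^*$ acts freely. On $X^\circ$ the sheaves $\cO(m)$ are line bundles. If all weights are $1$, then $X^\circ=\CP^N$.

\begin{thm}\label{proj}
Let $M\subset X^\circ$ be compact, generic and $(c{+}1)$-pseudoconcave. Let $\sigma$ be a section of $\cO(d_1)\oplus\dots\oplus\cO(d_c)$ transversal to $M$, and let $\nu$ be a positive integer with
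\[
\nu\cdot\min_id_i>\max_ja_j .
\]
If a smooth family $\{M_t\}$ agrees to order $\nu$ on $M\cap Z$ with the induced structure $M_0$, then for small $|t|$ the manifold $M_t$ has a generic $CR$ embedding into $X^\circ$, close to the inclusion.
\end{thm}

\begin{proof}
By Theorem \ref{trans} it suffices to show that
\begin{equation}\label{goal}
H^i(M,T(-m))=0\qquad\text{for }i\leq c,\quad m>\max_ja_j .
\end{equation}
We use the Euler operator, as is done for local cohomology modules (cf.\ \cite{MZ}). Since $M$ is generic, its tangential cohomology is that of the Dolbeault complex of Whitney forms along $M$ \cite{AFN}. So holomorphic differential operators act on it. In particular the $z_j$ and $\partial_j=\partial/\partial z_j$ act on $\bigoplus_pH^i(M,\cO(p))$. On the summand of degree $p$,
\begin{equation}\label{euler}
\sum a_jz_j\partial_j=p,\qquad\sum a_j\partial_jz_j=p+\sum a_j .
\end{equation}

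Let $i\leq c$. By Proposition \ref{van}, the summands vanish for very negative $p$. A nonzero class of lowest degree is killed by every $\partial_j$, so its degree is $0$ by \eqref{euler}. Hence
\begin{equation}\label{kod}
H^i(M,\cO(p))=0\qquad\text{for }i\leq c,\quad p<0 .
\end{equation}

Consider the Euler sequence $0\to\cO\to\bigoplus\cO(a_j)\to T\to0$. By \eqref{kod}, the group in \eqref{goal} injects into $H^{i+1}(M,\cO(-m))$, and its image is killed by every $z_j$. By the second identity in \eqref{euler}, it vanishes unless $m=\sum a_j$.

In that remaining case $T(-m)=\Omega^{N-1}$. For $p\geq1$, the middle term of
\[
0\to\Omega^p\to\Lambda^p\Big({\bigoplus}_j\cO(-a_j)\Big)\to\Omega^{p-1}\to0
\]
has no cohomology on $M$ in degrees at most $c$, by \eqref{kod}. Induction on $i$ gives $H^i(M,\Omega^p)=0$ for $i\leq c$ and $i<p$. Since $N-1\geq n>c$, this proves \eqref{goal}.
\end{proof}

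By Proposition \ref{exA}(1) with $q=c+1$, the inequality in Theorem \ref{proj} cannot be relaxed for any choice of $c$, of the degrees $d_i$ and of the largest weight.

\end{document}
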